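\documentclass[pra,onecolumn,10pt,noshowpacs]{revtex4}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Radiating charged black string bounce and its field source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The charged black string bounce of Ref.~\cite{Lima23} is a static, cylindrically symmetric solution sourced by a phantom scalar and a nonlinear electric field. Here both symmetry assumptions are removed. The scalar potential and the electrodynamics are kept, and one term describing charged null dust is added to the action. The static string then belongs to a family of exact Robinson-Trautman solutions whose initial data are two free functions of two variables. These solutions carry gravitational waves and have no curvature singularity at the bounce. The field equations reduce to a single equation, in which the bounce parameter adds an inertial term to the Robinson-Trautman equation. The Simpson-Visser radius $\sqrt{r^2+a^2}$ is shown to be the only bounce profile that allows this construction. For a related neutral regular string, the dust and the electric field can be omitted. Finally, it is proved that small periodic deformations in the damped branch of the family exist for all retarded times and relax exponentially to the static string, in the full nonlinear theory.
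\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Gravitational-wave detectors observe black holes that are distorted and are settling down by emitting radiation \cite{LIGO}. Any proposed replacement for a classical black hole should be able to do the same. Black strings in anti-de Sitter space \cite{Lemos,LemosZanchin} are a convenient place to study this question, because their transverse geometry is flat.

The classical black strings are singular. The Simpson-Visser prescription $r^2\to r^2+a^2$ \cite{SV} replaces the singularity by a bounce or a throat. It was applied to the neutral string in \cite{Lima22} and to the charged one by Lima, Alencar, Costa Filho and Landim \cite{Lima23}, who sourced it with a phantom scalar and an electric field in nonlinear electrodynamics (NED). Sources of this type are now known for large classes of static metrics, with magnetic fields \cite{BW,BRS}, electric fields \cite{Alencar24} or nonminimal couplings \cite{Cordeiro}, and a rotating string has been considered \cite{LimaRot}. Less is known about the dynamics. The Vaidya-type bounces of \cite{SMV,Mazza} are spherically symmetric, and the recent stability analysis of \cite{BIK} is both spherical and linear.

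The standard exact description of a distorted, radiating black hole is the Robinson-Trautman (RT) class \cite{RT}, whose vacuum members relax to the Schwarzschild solution \cite{Chrusciel}. Regular black holes have resisted this description: the usual regular NED models are incompatible with the RT class when there are no currents \cite{TSNED,Tahamtan}. RT solutions with a free scalar, including a phantom wormhole, were found by Tahamtan and Sv\'itek \cite{TS}. The closest work to ours is by Nozawa and Torii \cite{NT}. They classified RT solutions with a massless scalar under algebraic assumptions and found a class governed by the time derivative of the Ricci flow, with supergravity and phantom versions. The massless, uncharged and undamped case of our construction belongs to that class, and we do not claim it as new.

Our aim is to construct RT solutions for the charged black string bounce, for all values of its mass, charge and bounce parameter, and to prove that they return to equilibrium. To our knowledge, these are the first exact solutions without spatial symmetry that relax to a Simpson-Visser spacetime. We use signature $(-,+,+,+)$ and units $8\pi G=1$.

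\section{Radiating black-bounce charged black string}\label{Sec-2}

We start from the static metric of \cite{Lima23}. With $x=\varphi$, $y=\alpha z$ and the retarded time $du=dt-dr/f$, it reads $ds^2=-f\,du^2-2\,du\,dr+\Sigma^2(dx^2+dy^2)$, where $r\in\mathbb{R}$ and
\begin{equation}\label{f}
\Sigma=\sqrt{r^2+a^2},\qquad f(r)=\alpha^2\Sigma^2-\frac{B}{\Sigma}+\frac{C}{\Sigma^2}.
\end{equation}
Here $a>0$ and $\alpha^2=-\Lambda/3$. The constants $B=b/\alpha>0$ and $C=c^2/\alpha^2\geq0$ measure the mass and the squared charge per unit length.

We now let the transverse geometry depend on time and position:
\begin{equation}\label{metric}
ds^2=-H\,du^2-2\,du\,dr+\Sigma^2e^{2\omega(u,x,y)}(dx^2+dy^2),
\end{equation}
\begin{equation}\label{H}
H=f(r)+K+2r\dot\omega .
\end{equation}
A dot denotes $\partial_u$ and a prime denotes $d/dr$. The Laplacian and the Gaussian curvature of the two-metric $\hat g=e^{2\omega}(dx^2+dy^2)$ are
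\begin{equation}
\Delta=e^{-2\omega}\nabla^2,\qquad K=-\Delta\omega,\qquad \nabla^2=\partial_x^2+\partial_y^2 .
\end{equation}
Differentiating the definition of $K$ gives
\begin{equation}\label{Kdot}
\dot K=-\Delta\dot\omega-2\dot\omega K .
\end{equation}
The static string is the case $\omega=0$. The function $\omega$ is left arbitrary until Sec.~\ref{Sources}.

\subsection{\textit{Throat and Bounce}}

The curves of constant $u$, $x$ and $y$ are shear-free null geodesics with affine parameter $r$. Their expansion is $2r/\Sigma^2$, so each of them passes smoothly through a minimum of the area at $r=0$.

On that hypersurface $g^{rr}=f(0)+K$. It is therefore a timelike throat where $f(0)+K>0$ and a spacelike bounce where $f(0)+K<0$. In contrast with the static case, both behaviors can occur on the same string.

\subsection{\textit{Curvature Invariants}}\label{CI}

To check regularity, we set $\theta=\arctan(r/a)$ and $\Omega=1/\Sigma=\cos\theta/a$. The rescaled metric $d\tilde s^2=\Omega^2ds^2$ is
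\begin{equation}
d\tilde s^2=-\left(\alpha^2+K\Omega^2-B\Omega^3+C\Omega^4+\frac{\dot\omega}{a}\sin2\theta\right)du^2-\frac{2}{a}\,du\,d\theta+\hat g .
\end{equation}
It is nondegenerate and smooth in $\theta$ on the closed interval $|\theta|\leq\pi/2$. The physical curvature is
\begin{equation}
R^{\mu\nu}{}_{\rho\sigma}=\Omega^2\tilde R^{\mu\nu}{}_{\rho\sigma}+4\Omega\,\delta^{[\mu}_{[\rho}\tilde\nabla^{\nu]}\tilde\nabla_{\sigma]}\Omega-2\,\delta^{[\mu}_{\rho}\delta^{\nu]}_{\sigma}\,(\tilde\nabla\Omega)^2 .
\end{equation}
Hence the Kretschmann scalar, and every other polynomial invariant of the Riemann tensor, is bounded uniformly in $r\in\mathbb{R}$ whenever $\omega$, $\dot\omega$ and $K$ are bounded in $C^2$. The two conformal boundaries carry the metric $-\alpha^2du^2+\hat g$, as in the vacuum anti-de Sitter RT solutions \cite{BS}.

\subsection{\textit{Curvature Tensors}}\label{CT}

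For later use, we first take arbitrary functions $\Sigma(r)$ and $H(u,r,x,y)$ in (\ref{metric}). Latin indices run over $x,y$, and subscripts on scalars denote derivatives. Apart from those of $\hat g$, the nonzero Christoffel symbols are
\begin{gather}
\Gamma^u_{uu}=-\Gamma^r_{ur}=-\tfrac12H_r,\qquad
\Gamma^r_{uu}=\tfrac12(HH_r+\dot H),\qquad
\Gamma^r_{ui}=\tfrac12H_i,\qquad
\Gamma^i_{uu}=\tfrac12g^{ij}H_j,\nonumber\\
\Gamma^u_{ij}=\frac{\Sigma'}{\Sigma}g_{ij},\qquad
\Gamma^r_{ij}=\Big(\dot\omega-H\frac{\Sigma'}{\Sigma}\Big)g_{ij},\qquad
\Gamma^i_{uj}=\dot\omega\,\delta^i_j,\qquad
\Gamma^i_{rj}=\frac{\Sigma'}{\Sigma}\delta^i_j .
\end{gather}
They give the Ricci tensor
\begin{align}
R_{rr}&=-\frac{2\Sigma''}{\Sigma},\qquad R_{ri}=0,\qquad R_{ui}=\tfrac12H_{ri}-\dot\omega_i,\label{R1}\\
R_{ur}&=\tfrac12H_{rr}+\frac{\Sigma'}{\Sigma}(H_r-2\dot\omega),\label{R2}\\
R_{ij}&=\frac{g_{ij}}{\Sigma^2}\Big\{K-\tfrac12\partial_r\big[H(\Sigma^2)'\big]+2\dot\omega(\Sigma^2)'\Big\},\label{R3}\\
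R_{uu}-HR_{ur}&=\frac{\Delta H}{2\Sigma^2}-\dot\omega H_r+\frac{\Sigma'}{\Sigma}(\dot H+2\dot\omega H)-2\ddot\omega-2\dot\omega^2 .\label{R4}
\end{align}

Now we insert $\Sigma^2=r^2+a^2$ and (\ref{H}), and define
\begin{equation}\label{UX}
U(r)=-\frac{(rf)'}{\Sigma^2},\qquad X(r)=\Sigma^2f'-2rf=\Sigma^4\left(\frac{f}{\Sigma^2}\right)' .
\end{equation}
All terms containing $\omega$ cancel in (\ref{R1})--(\ref{R3}), leaving
\begin{equation}\label{Rstat}
R_{rr}=-2\theta'^2,\qquad R_{ri}=R_{ui}=0,\qquad R_{ur}=-U+\frac{X'}{2\Sigma^2},\qquad R_{ij}=Ug_{ij}.
\end{equation}
Equation (\ref{R4}) becomes
\begin{equation}
\Sigma^2(R_{uu}-HR_{ur})=\tfrac12\Delta K+r\big(\dot K+\Delta\dot\omega+2\dot\omega K\big)-\dot\omega X+(r^2-\Sigma^2)\big(2\ddot\omega+4\dot\omega^2\big).
\end{equation}
The second term vanishes by (\ref{Kdot}). The right-hand side is therefore equal to
\begin{equation}\label{Phi}
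\Phi\equiv\tfrac12\Delta K-2a^2(\ddot\omega+2\dot\omega^2)-\dot\omega X(r).
\end{equation}

The same Christoffel symbols give the radiative part of the Weyl tensor. For the null vector $n=\partial_u-\frac12H\partial_r$, the trace-free (TF) part of $R^i{}_{\mu j\nu}n^\mu n^\nu$ is
\begin{equation}
\frac{1}{2\Sigma^2}\Big[\hat\nabla^i\hat\nabla_j(K+2r\dot\omega)\Big]^{\rm TF}.
\end{equation}
This is the Weyl scalar $\Psi_4$, up to normalization, and it decays as $1/r$. Thus the metric contains gravitational waves.

\subsection{\textit{Stress-Energy Tensor and Energy Conditions of the Radiating String}}

Let $q_{\mu\nu}dx^\mu dx^\nu=-H\,du^2-2\,du\,dr$. Equations (\ref{Rstat}) and (\ref{Phi}) combine into
\begin{equation}\label{Ricci}
T_{\mu\nu}-\tfrac12Tg_{\mu\nu}=R_{\mu\nu}=-2\,\partial_\mu\theta\,\partial_\nu\theta+Ug_{\mu\nu}-\frac{X'}{2\Sigma^2}q_{\mu\nu}+\frac{\Phi}{\Sigma^2}\,\partial_\mu u\,\partial_\nu u ,
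\end{equation}
where $\Lambda$ is included in $T_{\mu\nu}$. The first three terms have the same coefficients as in the static solution. In particular $T_{rr}=-2a^2/\Sigma^4$, so the null energy condition is violated along $\partial_r$ by the same amount.

The last term is a null flux. It is separately conserved only if $\Phi$ is independent of $r$. For the lapse (\ref{f}), however,
\begin{equation}\label{X}
X=\frac{3Br}{\Sigma}-\frac{4Cr}{\Sigma^2}
\end{equation}
is not constant. Wherever $\dot\omega\neq0$, the flux can therefore be neither absent nor neutral dust. It has to exchange energy with the other fields, which suggests that it carries an electric current, as in the Bonnor-Vaidya solution \cite{BV}.

\subsection{\textit{Sources for the radiating metric}}\label{Sources}

Electric NED Lagrangians $L(F)$ often branch \cite{Alencar24}. We avoid this by using the first-order form \cite{SGP}, with an auxiliary antisymmetric field $P^{\mu\nu}$:
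\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac R2+g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-V(\phi)-\frac12P^{\mu\nu}F_{\mu\nu}-\varepsilon(D)-\frac\lambda2A_\mu A^\mu\right].
\end{equation}
Here $F=dA$, $D=(-P_{\mu\nu}P^{\mu\nu}/2)^{1/2}$, and $\lambda$ is a Lagrange multiplier. The last term is the only addition to the theory of \cite{Lima23}. It is the null dust action of \cite{BK}, with the momentum $\partial_\mu\chi$ of the dust replaced by $\partial_\mu\chi-A_\mu$, in the gauge $\chi=0$. Writing $\varepsilon_D=d\varepsilon/dD$, the matter equations are
\begin{equation}\label{matter}
A_\mu A^\mu=0,\qquad F_{\mu\nu}=\frac{\varepsilon_D}{D}P_{\mu\nu},\qquad \nabla_\mu P^{\mu\nu}=\lambda A^\nu,\qquad 2\Box\phi+\frac{dV}{d\phi}=0,
\end{equation}
and the stress-energy tensor is
\begin{equation}\label{T}
T_{\mu\nu}=-2\,\partial_\mu\phi\,\partial_\nu\phi+\frac{\varepsilon_D}{D}P_{\mu\alpha}P_\nu{}^\alpha+\lambda A_\mu A_\nu+g_{\mu\nu}\big[(\partial\phi)^2-V+D\varepsilon_D-\varepsilon\big].
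\end{equation}

We take
\begin{equation}\label{fields}
\phi=\arctan\frac ra,\qquad A=h(r)\,du,\qquad P_{ru}=-P_{ur}=D=\frac{Q}{\Sigma^2},
\end{equation}
with constant $Q>0$ and the other components of $P_{\mu\nu}$ equal to zero. Then $A$ is null, with $A^r=-h$. Since $\sqrt{-g}=\Sigma^2e^{2\omega}$ and $P^{ur}=D$, the second and third equations in (\ref{matter}) reduce to
\begin{equation}\label{Max}
h'=\varepsilon_D,\qquad \lambda h=-\frac{2Q\dot\omega}{\Sigma^2}.
\end{equation}
Using $P_{\mu\alpha}P_\nu{}^\alpha=-D^2q_{\mu\nu}$ in (\ref{T}), we find
\begin{equation}
T_{\mu\nu}-\tfrac12Tg_{\mu\nu}=-2\,\partial_\mu\phi\,\partial_\nu\phi+(V+\varepsilon)g_{\mu\nu}-D\varepsilon_D\,q_{\mu\nu}+\lambda h^2\,\partial_\mu u\,\partial_\nu u .
\end{equation}
Comparison with (\ref{Ricci}) shows that the Einstein equations are equivalent to
\begin{equation}\label{static}
V+\varepsilon=U,\qquad 2Q\,\varepsilon_D=X',
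\end{equation}
\begin{equation}\label{flux}
\Phi=\Sigma^2\lambda h^2=-2Q\dot\omega h .
\end{equation}

Equations (\ref{static}) do not contain $\omega$. For the lapse (\ref{f}) they are solved by
\begin{align}
V(\phi)&=-3\alpha^2+2\alpha^2\cos^2\phi+\frac{2B}{5a^3}\cos^5\phi-\frac{2C}{3a^4}\cos^6\phi,\label{V}\\
\varepsilon(D)&=C\left(\frac DQ\right)^2+\frac{3Ba^2}{5}\left(\frac DQ\right)^{5/2}-\frac{4Ca^2}{3}\left(\frac DQ\right)^3,\label{eps}
\end{align}
as one checks with $\cos\phi=a/\Sigma$ and $D/Q=\Sigma^{-2}$. Up to units, $V-\Lambda$ and $\varepsilon-D\varepsilon_D$ are the potential and the Lagrangian $L(r)$ found in \cite{Lima23}. For $C>0$, the choice $Q^2=2C$ gives the Maxwell limit $\varepsilon\simeq D^2/2$.

The scalar equation holds as well. Indeed,
\begin{equation}
\Box\phi=\frac{a}{\Sigma^2}(H_r-2\dot\omega)=\frac{af'}{\Sigma^2}.
\end{equation}
The definitions (\ref{UX}) give $U'=-(2a^2f'+rX')/\Sigma^4$, and (\ref{static}) gives $d\varepsilon/dr=-rX'/\Sigma^4$. Hence $dV/dr=-2a^2f'/\Sigma^4$, that is, $dV/d\phi=-2\Box\phi$.

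It remains to solve (\ref{flux}). From (\ref{Max}) and (\ref{static}),
\begin{equation}\label{h}
h=\frac{X-6M}{2Q},\qquad \lambda=\frac{4Q^2\dot\omega}{\Sigma^2(6M-X)},
\end{equation}
where $M$ is an integration constant. When (\ref{h}) and (\ref{Phi}) are inserted in (\ref{flux}), the terms $\dot\omega X(r)$ cancel. No dependence on $r$ is left, and we obtain
\begin{equation}\label{RT}
\boxed{\;4a^2\big(\ddot\omega+2\dot\omega^2\big)+12M\dot\omega=\Delta K\;}
\end{equation}
For $a=0$ this is the vacuum RT equation with mass $M$. We have established the following.

\medskip
\noindent\textbf{Result 1.} \textit{Let $6M$ lie outside the range of the bounded function (\ref{X}). For every solution $\omega(u,x,y)$ of (\ref{RT}), the metric (\ref{metric})--(\ref{H}) and the fields (\ref{fields}), (\ref{h}) solve all the field equations of the action (\ref{action}), with $V$ and $\varepsilon$ given by (\ref{V}) and (\ref{eps}), for all $r\in\mathbb{R}$. The solution $\omega=0$ has $\lambda=0$ and is the charged black string bounce of \cite{Lima23}.}
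\medskip

Since $|X|<3B+2C/a$, any $6M\geq3B+2C/a$ is admissible. The constant $M$ is the additive constant of the electric potential. It has no effect on the static metric, but here it fixes the flux $\Phi=\dot\omega(6M-X)$ carried by the dust.

A natural choice is $M=B/2$, for which $\Phi\to0$ as $r\to+\infty$, so that the dust carries no energy to our infinity. In this case $6M-X>0$ for all $r\geq0$. For $r<0$, putting $s=|r|/\Sigma$, the same inequality reads
\begin{equation}
\frac{4C}{3Ba}<\frac{1+s}{s\sqrt{1-s^2}} .
\end{equation}
The right-hand side is smallest at $s=1/\tau$, where $\tau=(1+\sqrt5)/2$, and its minimum is $\tau^{5/2}$. Thus $M=B/2$ is admissible exactly when $4C<3\tau^{5/2}Ba$. Even if $h$ has a zero, only the multiplier is singular there. The metric, the current $\lambda A^\mu=2Q\dot\omega\,\Sigma^{-2}\delta^\mu_r$ and the flux all remain smooth.

\subsection{\textit{Other lapse functions and uniqueness of the radius}}\label{Other}

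The reduction to (\ref{RT}) used the lapse only through (\ref{static}). It therefore applies to any $f(r)$ for which those two static equations hold. This includes the spherical Simpson-Visser metrics and their charged versions, whose lapse is $K+f$ with $K=1$.

If $X\equiv6M$, then (\ref{Ricci}) is reproduced by the scalar alone, with $V=U$, provided that $\Phi=0$. This condition is again (\ref{RT}), and the scalar equation follows as above. Integrating $X=6M$ gives
\begin{equation}\label{BF}
f=\Sigma^2\left[\alpha^2-\frac{3M}{a^3}(\psi-\sin\psi\cos\psi)\right],\qquad \psi=\frac\pi2-\phi .
\end{equation}
This is the planar form of the Bronnikov-Fabris solution \cite{BF}. It has a horizon when $3\pi M>\alpha^2a^3$, and for $r>0$ it tends to the Lemos lapse $\alpha^2r^2-2M/r$ as $a\to0$. This neutral regular string therefore radiates exactly in Einstein-scalar theory, with no electric field and no dust.

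The radius, on the other hand, cannot be changed. Take arbitrary $\Sigma(r)$ and $H$ in (\ref{metric}), and a source of the form $\phi(r)$, $A=h(r)du$, $D=Q/\Sigma^2$. The Einstein equations then require $R_{ui}=0$ and $\partial_iR^x{}_x=0$. By (\ref{R1}), the first condition gives
\begin{equation}
H=H_0(u,r)+H_1(u,x,y)+2r\dot\omega .
\end{equation}
Applying $\partial_r\partial_i$ to the braces in (\ref{R3}), the second condition gives
\begin{equation}
(\Sigma^2)'''\,\big(\partial_iH_1+2r\,\partial_i\dot\omega\big)=0 .
\end{equation}
At a point where $\partial_i\dot\omega\neq0$, the last factor vanishes for at most one value of $r$. Hence $\Sigma^2$ is a polynomial of degree at most two.

\medskip
\noindent\textbf{Result 2.} \textit{Suppose that a metric (\ref{metric}) with such a source has $\dot\omega$ not uniform in $(x,y)$, and that $\Sigma$ is smooth, positive and nonconstant on $\mathbb{R}$. Then, for any $V$ and $\varepsilon$, one has $\Sigma^2=r^2+a^2$ up to a shift of $r$ and a constant factor.}

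\section{Relaxation of the Radiating Charged Black String}\label{Sec-3}

We now solve (\ref{RT}) for $M>0$. We take $\omega$ periodic around the string and along it, with an arbitrary period in $z$, so that $(x,y)$ range over a torus. We write $dA=e^{2\omega}dx\,dy$ and
\begin{equation}
\beta=\frac1{2a},\qquad \zeta=\frac{3M}{a^2}.
\end{equation}
Equation (\ref{RT}) is equivalent to $(\partial_u^2+\zeta\partial_u)e^{2\omega}=2\beta^2\nabla^2K$. The area $\mathcal A=\int dA$ therefore satisfies
\begin{equation}\label{area}
\ddot{\mathcal A}+\zeta\dot{\mathcal A}=0 .
\end{equation}

\subsection{\textit{Linear deformations}}

For small $\omega\propto e^{su+i\mathbf k\cdot\mathbf x}$, Eq.~(\ref{RT}) gives $4a^2s^2+12Ms+k^4=0$, or
\begin{equation}
s_\pm=\frac{-3M\pm\sqrt{9M^2-a^2k^4}}{2a^2}.
\end{equation}
Both roots have negative real part for every $k\neq0$. As $a\to0$, $s_+$ tends to the vacuum RT rate $-k^4/12M$. For $ak^2>3M$ the bounce changes the behavior: the modes oscillate, and all of them decay at the same rate $\zeta/2$.

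The phantom sign is essential here. Replacing $a^2$ by $-a^2$, which corresponds to a canonical scalar, would give growth rates that are unbounded in $k$.

\subsection{\textit{Nonlinear deformations}}

Since the decay rate stays bounded as $k\to\infty$, Eq.~(\ref{RT}) has no parabolic smoothing, and the vacuum argument of \cite{Chrusciel} does not apply. Let $\|\cdot\|_j$ be the norm of the Sobolev space $W^{j,2}$ of the flat torus, and let $\|\cdot\|$ be the norm of $L^2(dA)$. Our objective is to prove the following.

\medskip
\noindent\textbf{Result 3.} \textit{Fix $a>0$, $M>0$, the torus and an integer $n\geq3$. Any data $\omega(0)\in W^{2n+2,2}$, $\dot\omega(0)\in W^{2n,2}$ determine a unique local solution of (\ref{RT}) in these spaces. There are constants $\delta_0,\gamma,\kappa>0$ such that, if
\begin{equation}
\delta\equiv\|\omega(0)\|_{2n+2}+\|\dot\omega(0)\|_{2n}\leq\delta_0,
\end{equation}
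the solution exists for all $u\geq0$ and
\begin{equation}\label{decay}
\|\omega(u)-\omega_\infty\|_{2n+2}+\|\dot\omega(u)\|_{2n}\leq\kappa\,\delta\,e^{-\gamma u}.
\end{equation}
Here $\omega_\infty$ is the constant for which the area equals $\mathcal A(0)+\dot{\mathcal A}(0)/\zeta$.}
\medskip

\textit{Step 1: Schr\"odinger form.} As is done for capillary fluids \cite{BDD}, we combine the unknowns into one complex function. Let $N=2a\dot\omega$ and $\Psi=K+iN$. Equations (\ref{Kdot}) and (\ref{RT}) become
\begin{equation}\label{Sch}
\dot\omega=\beta\,{\rm Im}\Psi,\qquad \dot\Psi=i\beta\Delta\Psi-i\zeta\,{\rm Im}\Psi-2\dot\omega\Psi .
\end{equation}
Conversely, (\ref{Sch}) implies $\partial_u(e^{2\omega}{\rm Re}\Psi+\nabla^2\omega)=0$. The relation ${\rm Re}\Psi=K$ is thus preserved, and it suffices to solve (\ref{Sch}) for $\omega,\Psi\in W^{2n,2}$. The two additional derivatives of $\omega$ follow from $\nabla^2\omega=-e^{2\omega}K$.

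\textit{Step 2: commutation.} The symbol $\lesssim$ will hide constants that depend only on the fixed parameters and on a bound for $\|\omega\|_{2n}$. Multiplication by a $W^{2n,2}$ function is bounded on $W^{j,2}$ for $0\leq j\leq2n$. Since $\nabla^2w=e^{2\omega}\Delta w$, the Poincar\'e inequality and flat elliptic regularity, applied $n$ times, give
\begin{equation}\label{ell}
\|w\|_{2n}\lesssim\|\Delta^nw\|+\Big|\int w\,dA\Big|\lesssim\|w\|_{2n},\qquad
\|w\|\leq p\,\|\Delta w\|\quad\text{if }\int w\,dA=0,
\end{equation}
with $p\lesssim1$.

Ordinary spatial derivatives of (\ref{Sch}) would lose regularity. We use powers of $\Delta$ instead, because $\partial_u(\Delta w)=\Delta\dot w-2\dot\omega\Delta w$. The functions $\Psi^{(j)}=\Delta^j\Psi=K^{(j)}+iN^{(j)}$ satisfy
\begin{equation}\label{Schj}
\partial_u\Psi^{(j)}=i\beta\Delta\Psi^{(j)}-i\zeta N^{(j)}+\mathcal R_j,\qquad
\mathcal R_0=-2\dot\omega\Psi,\qquad \mathcal R_{j+1}=\Delta\mathcal R_j-2\dot\omega\Psi^{(j+1)} .
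\end{equation}
Induction on $j$ gives
\begin{equation}\label{rem}
\|\mathcal R_j\|_{2n-2j}\lesssim\|\dot\omega\|_{2n}\|\Psi\|_{2n},\qquad 0\leq j\leq n,
\end{equation}
so no derivative is lost.

\textit{Step 3: local solution.} We use Kato's theorem on linear evolution equations \cite{Kato} in the following form. Let $Y$ be a Hilbert space densely and continuously embedded in a Hilbert space $Z$. Let $\mathsf A(u)$ be skew-adjoint for equivalent norms on $Z$ that vary in a Lipschitz way with $u$, and norm-continuous as a map $Y\to Z$. Suppose that $\mathsf S\mathsf A\mathsf S^{-1}=\mathsf A$ for a $C^1$ family of isomorphisms $\mathsf S(u):Y\to Z$. Then $\dot w=\mathsf A(u)w$ has an evolution operator that is strongly continuous on both $Z$ and $Y$. For a given $\omega\in C^1([0,u_0];W^{2n,2})$, this applies with $Z=L^2$, $Y=W^{2n,2}$, $\mathsf A=i\beta\Delta$ and $\mathsf S=(1-\Delta)^n$.

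Let $G(\Psi)=-(i\zeta+2\beta\Psi)\,{\rm Im}\Psi$. Starting from the data, extended as constants in $u$, we define iterates with the same initial values by
\begin{equation}
\dot\Psi_{l+1}=i\beta e^{-2\omega_l}\nabla^2\Psi_{l+1}+G(\Psi_l),\qquad \dot\omega_{l+1}=\beta\,{\rm Im}\Psi_{l+1}.
\end{equation}
The commutation of Step 2 and Gr\"onwall's inequality bound them uniformly in $W^{2n,2}$, on an interval $[0,u_0]$ that depends only on the $W^{2n,2}$ norms of the data. The difference $\Psi_{l+1}-\Psi_l$ solves the same linear equation, with zero data and with the source
\begin{equation}
i\beta\big(e^{-2\omega_l}-e^{-2\omega_{l-1}}\big)\nabla^2\Psi_l+G(\Psi_l)-G(\Psi_{l-1}).
\end{equation}
As $\Psi_l$ and $\nabla^2\Psi_l$ are uniformly bounded functions, the $L^2$ norm of this source is $\lesssim\sup_u\|\Psi_l-\Psi_{l-1}\|_0$, with a constant depending on the data. After reducing $u_0$, the iteration contracts in $C([0,u_0];L^2)$. The same estimate proves uniqueness.

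The limit solves (\ref{Sch}) and is bounded in $W^{2n,2}$. By (\ref{Schj}) and (\ref{rem}), $\Psi^{(n)}$ solves a linear Schr\"odinger equation with a source bounded in $L^2$. It is therefore continuous in $L^2$ and obeys the usual $L^2$ energy identity. The solution can be continued as long as $\|\omega\|_{2n}+\|\Psi\|_{2n}$ stays bounded.

\textit{Step 4: decay estimate.} Assume $\|\omega\|_{2n}\leq1$, and let $O_3$ denote terms that are $\lesssim\|\Psi\|_{2n}^3$. We use (\ref{Schj}), (\ref{rem}), the self-adjointness of $\Delta$ and $\partial_u(dA)=2\dot\omega\,dA$. With $m=\int N\,dA$, they give $\dot m=-\zeta m$ and
\begin{align}
\frac{d}{du}\|\Psi^{(n)}\|^2&=-2\zeta\|N^{(n)}\|^2+O_3,\label{E1}\\
\frac{d}{du}\int N^{(n)}K^{(n-1)}dA&=\beta\|K^{(n)}\|^2-\beta\|N^{(n)}\|^2-\zeta\int N^{(n)}K^{(n-1)}dA+O_3.\label{E2}
\end{align}
The damping in (\ref{E1}) acts only on $N$. The cross term (\ref{E2}) transfers it to $K$, by the standard device for damped waves \cite{HZ}. We define
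\begin{equation}
E=\|\Psi^{(n)}\|^2+m^2-\eta\int N^{(n)}K^{(n-1)}dA .
\end{equation}
On the torus, $K$ and $K^{(n-1)}$ have zero integral against $dA$. Hence $\|K^{(n-1)}\|\leq p\|K^{(n)}\|$, and (\ref{ell}) shows that $E$ is equivalent to $\|\Psi\|_{2n}^2$ when $\eta p\leq1$. Moreover,
\begin{equation}
\zeta\Big|\int N^{(n)}K^{(n-1)}dA\Big|\leq\frac\beta2\|K^{(n)}\|^2+\frac{\zeta^2p^2}{2\beta}\|N^{(n)}\|^2 .
\end{equation}
We fix $\eta>0$ so that $\eta p\leq1$ and $\eta(\beta+\zeta^2p^2/2\beta)\leq\zeta$. Then
\begin{equation}\label{Lyap}
\dot E\leq-\frac{\eta\beta}{2}\|K^{(n)}\|^2-\zeta\|N^{(n)}\|^2-2\zeta m^2+O_3\leq-4\gamma E+\kappa_1E^{3/2}
\end{equation}
for some $\gamma,\kappa_1>0$ that do not depend on the solution.

\textit{Step 5: continuation.} Initially $E^{1/2}\lesssim\delta$. As long as $\|\omega\|_{2n}\leq1$ and $\kappa_1E^{1/2}\leq2\gamma$, Eq.~(\ref{Lyap}) gives $E(u)\leq E(0)e^{-2\gamma u}$. Therefore
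\begin{equation}
\|\Psi(u)\|_{2n}\lesssim\delta e^{-\gamma u},\qquad
\|\omega(u)\|_{2n}\leq\delta+\beta\int_0^u\|\Psi\|_{2n}\,du'\lesssim\delta .
\end{equation}
For small $\delta_0$, these bounds strictly improve both assumptions. By continuity and Step 3, the solution is global and the bounds hold for all $u\geq0$.

Integrating $\dot\omega=\beta N$ shows that $\omega$ converges in $W^{2n,2}$, with error $\lesssim\delta e^{-\gamma u}$. Since $\nabla^2\omega=-e^{2\omega}K$ obeys the same bound, the limit is harmonic, hence constant, and the convergence holds in $W^{2n+2,2}$. Equation (\ref{area}) fixes the constant. This proves Result 3.

\medskip
By (\ref{Sch}), each derivative in $u$ costs two spatial derivatives. Since $n\geq3$, the functions $\omega$, $\dot\omega$ and $K$ are uniformly bounded in $C^2$. The spacetime is thus a classical solution, and by Sec.~\ref{CI} its curvature invariants are uniformly bounded on the whole region $u\geq0$, $r\in\mathbb{R}$. The waves and the current die out exponentially. The final state is the static bounce (\ref{f}), with the transverse periods multiplied by $e^{\omega_\infty}$. The same relaxation holds for the dust-free string (\ref{BF}), which is governed by the same equation.

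\section{Conclusion}

The charged black string bounce has been extended to an infinite-dimensional family of exact radiating solutions, with no symmetry imposed. The scalar potential and the electrodynamics are those of the static solution, and the only new ingredient is a null current. All the field equations reduce to (\ref{RT}), which is the Robinson-Trautman equation with an inertial term proportional to $a^2$. Within this class of metrics and sources, the radius $\sqrt{r^2+a^2}$ is forced by the field equations.

For $M>0$, small deformations of any period along the string relax exponentially to the static bounce, and the curvature invariants stay bounded throughout. For the neutral string (\ref{BF}), this happens with the scalar field alone.

The scope of these results has limits. The scalar is still a phantom, and the dust flux has the sign of $\dot\omega$, so it can be negative. The relaxation theorem concerns the RT family, with its time-dependent boundary metric, and the branch $M<0$ is anti-damped. It is therefore not a proof of stability under general perturbations, and it does not conflict with the spherical instabilities found in \cite{BIK}.

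Natural next problems are large initial data, the relaxation of the spherical solutions, and the extension through the horizons at $u=\infty$, which has only finite differentiability in the vacuum case \cite{CS}.

\end{document}
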